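\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm,hyperref}
\usepackage[letterpaper, portrait, margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uo}{\mathcal{U}}
\newcommand{\cat}{{}^\frown}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\renewcommand{\mid}{\::\:}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sequential arguments and a dichotomy for order convergence}
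\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Convergence structures, Banach lattices, order convergence, Lorentz seminorm, coanalytic sets, Hechler algebra}

\begin{abstract}
We determine when continuity with respect to order or unbounded order convergence can be tested with sequences. For separable Banach lattices this leads to a dichotomy. If the Lorentz seminorm is a norm, then sequences suffice for unbounded order convergence, and the decreasing sequences with infimum zero form a $G_\delta$ set. Otherwise sequences do not suffice even for linear operators, that set is complete coanalytic, order convergence is complete for the second level of the hierarchy of $C$-sets, and the bands contain a copy of the Hechler algebra. Both cases occur. We also prove in ZFC that order bases have continuous coordinate functionals.
\end{abstract}

\maketitle

\section{Introduction}

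Order convergence and unbounded order (uo) convergence are the lattice counterparts of dominated and almost everywhere convergence. They are convergence structures in the sense of \cite{BB} and rarely come from a topology, so it is not clear when nets may be replaced with sequences. Bilokopytov, Bohdanskyi and van der Walt \cite[Section 4]{BBW} showed that order convergence is first countable exactly when the lattice has the countable supremum property, and that uo convergence is strongly first countable exactly when there is a countable $\pi$-base. The first condition allows closures to be computed with sequences. For testing continuity with sequences, \cite[Section 5]{BBW} uses strong first countability as a sufficient condition, and this already fails in $L_1[0,1]$.

Avil\'es, Rosendal, Taylor and Tradacete \cite{ARTT1,ARTT2} measure order convergence in a different way, by its descriptive complexity. In a separable Banach lattice it is $\boldsymbol\Delta^1_2$. By \cite{ARTT2} it is analytic if and only if the decreasing sequences with infimum zero form a Borel set, if and only if the lattice is $\alpha$-Fatou for some countable ordinal $\alpha$; moreover, the least such $\alpha$ can be arbitrarily large. We know of no earlier example of a separable Banach lattice which fails these conditions. Other recent work on weak forms of the Fatou property includes \cite{ATT,Bil}.

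Our main result, Theorem \ref{main}, shows that for separable Banach lattices the two problems have the same answer, and that it is given by the Lorentz seminorm
\[
\norm{x}_L:=\inf\bigl\{\sup\nolimits_n\norm{w_n}\mid 0\le w_n\uparrow\abs{x}\bigr\}.
\]
If this is a norm, then sequentially continuous maps from first countable spaces into $(X,\mathrm{uo})$ are continuous, uo convergence of sequences is Borel, and the decreasing sequences with infimum zero form a $G_\delta$ set. If it is not a norm, all three statements fail. In that case we compute the exact complexity of order convergence, which lies beyond the $\sigma$-algebra generated by the analytic sets, and we show that one fixed Boolean algebra, the Hechler algebra, always appears among the bands. The second case occurs for a closed sublattice of $C[0,\omega^2]$.

Several ideas come from the theory of forcing, although no forcing is used below. The relation between Menger's covering property and dominating reals is known from \cite{CRZ}, and Zapletal \cite[Section 3.8]{Zap} observed that dominating reals obstruct the definability of $\sigma$-ideals. Our embedding theorem is an analogue of Shelah's theorem \cite{She} that a Souslin ccc forcing which adds an unbounded real adds a Cohen real.

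Section \ref{sec:gen} fixes the terminology. In Section \ref{sec:seq} we characterise the validity of sequential arguments in all vector lattices with the countable supremum property. The dichotomy is proved in Section \ref{sec:sep}. Section \ref{sec:bases} returns to the problem on order bases which motivated \cite{ARTT1}, and removes the determinacy hypothesis from its solution.

\section{Generalities}\label{sec:gen}

\subsection{Order convergence}

All vector lattices are Archimedean; see \cite{AB,LZ} for the basic theory. A filter $\Fo$ on a vector lattice $X$ is \term{order null} if there is $D\subseteq X_+$ with $\bigwedge D=0$ and $[-d,d]\in\Fo$ for every $d\in D$. Requiring $D$ to be countable gives $\sigma$-order convergence, and requiring $D=\{u/n\}_{n\in\N}$ for some $u\in X_+$ gives relatively uniform (ru) convergence. The filter is \term{uo null} if $u\wedge\abs{\Fo}$ is order null for every $u\in X_+$. Nets and sequences converge when their tail filters do, and other limits are defined by translation. A filter is order null if and only if it is uo null and contains an order bounded set.

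We say that $X$ has the \term{countable supremum property (CSP)} if every set with infimum $0$ has a countable subset with infimum $0$. This property passes to the Dedekind completion $X^\delta$. Every separable Banach lattice has it, since a set and a dense subset have the same lower bounds.

An order bounded filter $\Fo$ is order null if and only if $\bigwedge_{F\in\Fo}\bigvee\abs{F}=0$ in $X^\delta$. As $X$ is order dense in $X^\delta$, it follows that an arbitrary filter $\Fo$ fails to be uo null if and only if there is $0<y\in X$ such that
\begin{equation}\label{notuo}
y=\bigvee_{z\in F}\bigl(y\wedge\abs{z}\bigr)\quad\text{for every }F\in\Fo.
\end{equation}

For $0<e\in X$, the ideal generated by $e$ in $X^\delta$ can be identified with $C(K)$, where $K$ is compact and extremally disconnected and $e=\1$. We write \term{almost everywhere} for ``outside a meagre subset of $K$''. Countable suprema in $C(K)$ agree almost everywhere with pointwise suprema. Hence a sequence in $[0,e]$ is order null if and only if it tends to $0$ almost everywhere; cf.\ \cite{BT}. The clopen subsets of $K$ form a complete Boolean algebra, isomorphic to the algebra of bands of $X$ contained in $\{e\}^{dd}$.

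\subsection{Sequentially determined convergences}

A convergence space is \term{first countable} if every convergent filter contains a filter with a countable base and the same limit. A sequence is \term{finer} than a filter $\Fo$ if every member of $\Fo$ contains one of its tails. Following \cite[Section 1.6]{BB}, a convergence space is \term{countably sequentially determined} if a filter with a countable base converges to $y$ whenever all finer sequences do.

Let $F_1\supseteq F_2\supseteq\cdots$ be a base of $\Fo$. If $G_n\subseteq F_n$ are finite and nonempty, then listing $G_1,G_2,\dots$ in turn gives a sequence finer than $\Fo$. Conversely, let $(z_j)$ be finer than $\Fo$. Then $n_j:=\max\{n\le j\mid z_j\in F_n\}$ is defined for large $j$ and tends to infinity. So the sets $G_n:=\{z_j\mid n_j=n\}\subseteq F_n$ are finite, and every $\bigcup_{n\ge m}G_n$ contains a tail of $(z_j)$. We use both observations without further comment.

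The following fact explains the definition. Its first half is \cite[Theorem 1.6.14]{BB}.

\begin{lem}\label{csd}
A convergence space $Y$ is countably sequentially determined if and only if every sequentially continuous map from a first countable convergence space into $Y$ is continuous.
\end{lem}

\begin{proof}
If $\Fo\to x$ has a countable base, then every sequence finer than $f(\Fo)$ is eventually the image of a sequence finer than $\Fo$. This gives necessity. For sufficiency, let $\Fo$ have a decreasing base $(F_n)$, and assume that all finer sequences converge to $y$. Topologise $M:=\{\infty\}\cup\{(n,z)\mid z\in F_n\}$ so that each $(n,z)$ is isolated and the sets $\{\infty\}\cup\{(n,z)\in M\mid n\ge m\}$ form a base at $\infty$. The map given by $(n,z)\mapsto z$ and $\infty\mapsto y$ is sequentially continuous. Its continuity at $\infty$ yields $\Fo\to y$.
\end{proof}

\subsection{Trees and definability}\label{sec:trees}

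Let $S$ be the set of finite sequences in $\N=\{1,2,\dots\}$. We write $\abs{s}$ for the length of $s$, $s\cat n$ for its extension by $n$, and $b|k$ for the first $k$ terms of $b\in\N^\N$. Fix an enumeration $s_1,s_2,\dots$ of $S$ in which each sequence comes after its proper initial segments. A \term{tree} is a subset of $S$ closed under initial segments; it is \term{well-founded} if it has no infinite branch. The trees form a compact subset of $2^S$.

Call $U\subseteq S$ open if for every $t\in U$ we have $t\cat n\in U$ for all but finitely many $n$. This is the space of Arhangel'ski\u{\i} and Franklin \cite{AF}. Its nonempty open sets contain sequences of arbitrarily large length. The \term{Hechler algebra} $\Hb$ is the complete Boolean algebra of regular open subsets of $S$; it is the completion of the tree version of Hechler forcing.

We use the following facts from \cite[Sections 14, 25, 27 and 29]{Kec}. A set which is both analytic and coanalytic is Borel. A set is \term{complete} for a class if it belongs to the class, and every member of the class in a zero-dimensional Polish space is a continuous preimage of it. The set of well-founded trees is complete coanalytic.

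Let $\boldsymbol\Gamma$ be the class of sets of the form $\bigcup_{b\in\N^\N}\bigcap_{k\ge0}P_{b|k}$ with every $P_s$ coanalytic, and let $\check{\boldsymbol\Gamma}$ be the class of their complements. These classes form the second level of Selivanovski's hierarchy of $C$-sets. The class $\boldsymbol\Gamma$ contains the analytic and the coanalytic sets and is closed under countable unions and intersections. It has universal sets, so it is not closed under complements. Consequently, a $\check{\boldsymbol\Gamma}$-complete set does not belong to the $\sigma$-algebra generated by the analytic sets.

\section{Sequential arguments in vector lattices}\label{sec:seq}

We call a vector lattice $X$ \term{Menger} if for every order bounded double sequence $(x_{n,k})$ with $x_{n,k}\downarrow_k0$ for each $n$, there is $g\in\N^\N$ such that
\[
\bigwedge_{n\ge m}x_{n,g(n)}=0\quad\text{for every }m\in\N.
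\]
Thus the lower limit of a diagonal sequence is required to vanish, whereas the Egorov property concerns the upper limit.

\begin{thm}\label{general}
Let $X$ have the CSP. The following are equivalent.
\begin{enumerate}[(i)]
\item Uo convergence on $X$ is countably sequentially determined.
\item Order convergence is countably sequentially determined on every order interval.
\item $X$ is Menger.
\end{enumerate}
Order convergence on all of $X$ is countably sequentially determined if and only if $X$ is Menger and satisfies
\[
\parbox[c]{11.5cm}{If $A_1\supseteq A_2\supseteq\cdots$ and no $A_n$ is order bounded, then there are finite sets $G_n\subseteq A_n$ whose union is not order bounded.}\tag{$\star$}
\]
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) holds because the two convergences agree on order intervals.

(ii)$\Rightarrow$(iii): Suppose that $(x_{n,k})$ witnesses the failure of (iii). Then
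\[
L_g:=\bigvee_m\bigwedge_{n\ge m}x_{n,g(n)}\in X^\delta
\]
is nonzero for every $g\in\N^\N$. If $g(n)\le g'(n)$ for all large $n$, then $L_{g'}\le L_g$. By the CSP, $\bigwedge_gL_g$ is the infimum of countably many $L_{g_i}$. It therefore equals $L_{g'}$ for any $g'$ which eventually dominates each $g_i$. So there is $y\in X$ with $0<y\le L_g$ for all $g$.

Let $F_m:=\{(y-x_{n,k})^+\mid n\ge m,\ k\in\N\}\subseteq[0,y]$. Since $\bigvee F_m=y$, the filter generated by these sets is not order null. Let $(z_j)$ be finer than this filter, with associated finite sets $G_m\subseteq F_m$. Represent each element of $G_m$ as $(y-x_{n,k})^+$ with $n\ge m$. A given $n$ is used only finitely often, so we may choose $g(n)$ to bound the corresponding values of $k$. For every $m$, a tail of $(z_j)$ is then dominated by $\bigl(y-\bigwedge_{n\ge m}x_{n,g(n)}\bigr)^+$. These elements decrease to $(y-L_g)^+=0$. Hence $(z_j)$ is order null, and (ii) fails.

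(iii)$\Rightarrow$(i): Let $\Fo$ have a decreasing base $(F_n)$, and suppose that it is not uo null. Take $y$ as in \eqref{notuo}. By the CSP, for every $n$ there are nonempty finite sets $G_{n,1}\subseteq G_{n,2}\subseteq\cdots\subseteq F_n$ such that
\[
x_{n,k}:=y-\bigvee_{z\in G_{n,k}}\bigl(y\wedge\abs{z}\bigr)\downarrow_k0.
\]
Let $g$ be given by the Menger property. The sequence which lists the sets $G_{n,g(n)}$ is finer than $\Fo$, and its tail filter satisfies \eqref{notuo}. So it is not uo null.

We turn to the last claim. Assume (ii) and $(\star)$, and let $\Fo$ have a countable base, with all finer sequences order null. These sequences are order bounded, so by $(\star)$ some member of $\Fo$ is order bounded. Then $\Fo$ is order null by (ii). Conversely, if order convergence is countably sequentially determined, then (ii) holds. Suppose that $(A_n)$ violates $(\star)$, and put $F_n:=\{\lambda a\mid 0\le\lambda\le\frac1n,\ a\in A_n\}$. No $F_n$ is order bounded, yet every finer sequence is ru null. This is a contradiction.
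\end{proof}

The Menger property follows from a countability condition which is much weaker than strong first countability. A \term{neighbourhood} of $0$ is a set which belongs to every order null filter. We say that $X$ has \term{countable pseudocharacter} if $\{0\}$ is the intersection of countably many neighbourhoods of $0$. This is a lattice version of Mej\'ia's $\sigma$-Fr\'echet-linked property \cite{Mej}. It holds if $X$ has a countable $\pi$-base $\{p_i\}$, as witnessed by the sets $\{x\mid\abs{x}\not\ge p_i\}$.

\begin{prop}\label{pseudo}
If $X$ has countable pseudocharacter, then it is Menger.
\end{prop}

\begin{proof}
Let $\{0\}=\bigcap_iV_i$, where the $V_i$ are neighbourhoods of $0$. Given $x_{n,k}\downarrow_k0$, choose $g(n)$ with $[-x_{n,g(n)},x_{n,g(n)}]\subseteq V_1\cap\dots\cap V_n$. A positive lower bound of $\{x_{n,g(n)}\}_{n\ge m}$ lies in every $V_i$, and so is $0$.
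\end{proof}

\begin{prop}\label{notMenger}
Let $X$ have the CSP, and let $B$ be a nonzero band. If $\Hb$ is isomorphic to a complete subalgebra of the algebra of bands contained in $B$, then $X$ is not Menger.
\end{prop}

\begin{proof}
Let $a_{n,k}\in\Hb$ be the interior of the closure of $U_{n,k}:=\{t\in S\mid\abs{t}\ge n,\ t(n)>k\}$. Every nonempty open set contains some $t$ with $\abs{t}\ge n$, and the open set of all extensions of $t$ misses $U_{n,k}$ for $k\ge t(n)$. Hence $a_{n,k}\downarrow_k0$. For $g\in\N^\N$, the sets
\[
V_m:=\{t\in S\mid t(n)>g(n)\text{ whenever }m\le n\le\abs{t}\}
\]
are open and cover $S$. If $n\ge m$, every nonempty open subset of $V_m$ meets $U_{n,g(n)}$, so $V_m\subseteq a_{n,g(n)}$. Thus $\bigvee_m\bigwedge_{n\ge m}a_{n,g(n)}=1$.

Let $P_{n,k}$ be the band projection on $X^\delta$ corresponding to $a_{n,k}$, and fix $0<y\in B$. Then $P_{n,k}y\downarrow_k0$, and $\bigvee_m\bigwedge_{n\ge m}P_{n,g(n)}y=y$ for every $g$. For fixed $n$, the elements of $X\cap[0,y]$ which dominate some $P_{n,k}y$ form a downward directed set with infimum $0$. By the CSP this set contains a sequence $x_{n,i}\downarrow_i0$. The double sequence $(x_{n,i})$ violates the Menger property.
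\end{proof}

\begin{ex}\label{stone}
Let $K$ be the Stone space of $\Hb$. Since $S$ is countable, $K$ satisfies the countable chain condition, so $C(K)$ has the CSP and its order convergence is first countable. By Theorem \ref{general} and Proposition \ref{notMenger}, it is not countably sequentially determined, even on order intervals.\qed
\end{ex}

\section{Separable Banach lattices}\label{sec:sep}

In this section $X$ is a separable Banach lattice, and $X^\N$ carries the product of the norm topologies. We consider the following subsets of $X^\N$:
\begin{gather*}
\Do_X:=\{(x_n)\mid x_n\downarrow0\},\qquad \Oo_X:=\{(x_n)\mid (x_n)\text{ is order null}\},\\
\Uo_X:=\{(x_n)\mid (x_n)\text{ is uo null}\}.
\end{gather*}
By the CSP, order and $\sigma$-order convergence agree on $X$.

\subsection{The Lorentz seminorm}

The functional $\norm{\cdot}_L$ defined in the introduction is classical; see \cite{Hol} and the references there. If $0\le w_n\uparrow x$ and $0\le w_n'\uparrow y$, then $w_n\wedge y\uparrow x\wedge y$ and $w_n+w_n'\uparrow x+y$. Hence $\norm{\cdot}_L$ is a lattice seminorm, and clearly $\norm{\cdot}_L\le\norm{\cdot}$.

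Its kernel $N_X$ is a band. Indeed, by the CSP it is enough to consider $0\le x_n\uparrow x$ with $x_n\in N_X$. Given $\varepsilon>0$, choose $0\le w_{n,k}\uparrow_kx_n$ with $\norm{w_{n,k}}\le2^{-n}\varepsilon$. Then $\bigvee_{n\le k}w_{n,k}\uparrow_kx$, and these elements have norm at most $\varepsilon$.

\begin{prop}\label{tame}
If $N_X=\{0\}$, then $X$ has countable pseudocharacter, $\Do_X$ is $G_\delta$, $\Oo_X$ is analytic, and $\Uo_X$ is Borel.
\end{prop}

\begin{proof}
Let $C$ be a countable dense subset of $X_+\setminus\{0\}$. For $c\in C$ put
\[
V_c:=\bigl\{x\in X\mid\norm{(c-\abs{x})^+}>\tfrac12\norm{c}_L\bigr\}.
\]
This set is solid and norm open. If $d_k\downarrow0$, then $(c-d_k)^+\uparrow c$, so $d_k\in V_c$ for some $k$. By the CSP, $V_c$ is a neighbourhood of $0$. If $x\ne0$, choose $c\in C$ with $\norm{c-\abs{x}}<\frac13\norm{x}_L$. Then $\norm{c}_L>\frac23\norm{x}_L$, and so $x\notin V_c$. Hence $\bigcap_cV_c=\{0\}$.

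It follows that a decreasing positive sequence has infimum $0$ if and only if it meets every $V_c$. Thus $\Do_X$ is $G_\delta$.

A sequence $(x_n)$ is order null if and only if there is $(d_k)\in\Do_X$ such that each $d_k$ dominates a tail of $(\abs{x_n})$. So $\Oo_X$ is analytic. Let $e$ be a weak unit of $X$, which exists by separability. In \eqref{notuo} we may replace $y$ with $y\wedge e$, so $(x_n)\in\Uo_X$ if and only if $(e\wedge\abs{x_n})\in\Oo_X$. Hence $\Uo_X$ is analytic. Again by \eqref{notuo}, $(x_n)\notin\Uo_X$ if and only if there is $y>0$ such that
\[
\Bigl(\bigl(y-\textstyle\bigvee_{n=m}^{m+k}\abs{x_n}\bigr)^+\Bigr)_{k\in\N}\in\Do_X\quad\text{for every }m.
\]
So the complement of $\Uo_X$ is also analytic, and $\Uo_X$ is Borel.
\end{proof}

The Lorentz seminorm can, however, vanish identically.

\begin{ex}\label{wild}
Put $\theta(s_r):=2^{-r}$. Let $X$ consist of the functions $x\colon S\to\R$ such that $x(t)=\lim_nx(t\cat n)$ for every $t$, and $\theta(s_r)\sup_n\abs{x(s_r\cat n)}\to0$ as $r\to\infty$. Define
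\[
\norm{x}:=\sup_{t\in S}\ \theta(t)\sup_n\abs{x(t\cat n)}.
\]
The map $x\mapsto\bigl(\theta(t)x(t\cat n)\bigr)_{t,n}$ is a lattice isometry into the $c_0$-sum of countably many copies of $c$, which is an ideal of $C[0,\omega^2]$. Its range consists of the families $(f_t)$ with $f_t(n)/\theta(t)=\lim f_{t\cat n}/\theta(t\cat n)$ for all $t$ and $n$, and so is closed. Thus $X$ is a separable AM-space. It contains every bounded function which satisfies the limit condition.

Given $\varepsilon>0$, choose $k$ such that $\theta(t)<\varepsilon$ whenever $\abs{t}\ge k$. Enumerate the sequences of length $k+1$, and let $w_n\in X$ be the indicator of the set of all extensions of the first $n$ of them. Then $\norm{w_n}\le\varepsilon$. An upper bound of $(w_n)$ is at least $1$ at all sequences of length greater than $k$, and hence everywhere by the limit condition. So $w_n\uparrow\1$ and $\norm{\1}_L=0$. Since $\1$ is a weak unit, $N_X=X$.\qed
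\end{ex}

Whenever $N_X\ne\{0\}$ we use the following notation. We fix a weak unit $e$ of $N_X$ with $\norm{e}=1$, represent the ideal generated by $e$ in $X^\delta$ as $C(K)$, and choose $w_{j,n}\in X$ with
\begin{equation}\label{w}
0\le w_{j,n}\uparrow_ne\quad\text{and}\quad\norm{w_{j,n}}\le4^{-j}\qquad(j,n\in\N).
\end{equation}

\begin{prop}\label{operator}
If $N_X\ne\{0\}$, there is a bounded linear operator $T\colon\ell_1\to X$ which maps norm null sequences to ru null sequences, but is not norm-to-uo continuous.
\end{prop}

\begin{proof}
For $a\in\ell_1(\N\times\N)$ put $Ta:=\sum_{j,n}2^ja_{j,n}w_{j,n}$. The image of any ball centred at $0$ contains all $w_{j,n}$ with $j$ sufficiently large. So the image of the neighbourhood filter of $0$ satisfies \eqref{notuo} with $y=e$, and $T$ is not norm-to-uo continuous.

Let $\norm{a^m}\to0$. By compactness there is $g\in\N^\N$ with $\sum_{n>g(j)}\abs{a^m_{j,n}}\le4^{-j}$ for all $j$ and $m$. With $u:=\sum_j2^jw_{j,g(j)}\in X$ we get
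\[
\abs{Ta^m}\le\norm{a^m}\,u+\Bigl(\sum_j2^j\min\{4^{-j},\norm{a^m}\}\Bigr)e.
\]
Both coefficients tend to $0$, so $(Ta^m)$ is ru null.
\end{proof}

\subsection{The complexity of order convergence}

We first improve the upper bound $\boldsymbol\Delta^1_2$.

\begin{prop}\label{upper}
For every $X$, the set $\Do_X$ is coanalytic, and $\Oo_X$ and $\Uo_X$ belong to $\check{\boldsymbol\Gamma}$.
\end{prop}

\begin{proof}
The first claim holds because having a nonzero positive lower bound is an analytic condition. Let $(c_r)$ be dense in $X_+$. For $c\in X_+$ and $k\in\N$, let $P(c,k)$ be the coanalytic set of all $(x_n)$ with the following property: if $z\in X_+$ and $z\le(c-\abs{x_n})^+$ for all $n\ge k$, then $\norm{z}\le2^{-k}$. We claim that $(x_n)\notin\Uo_X$ if and only if there are $m\in\N$ and $b\in\N^\N$ such that, for every $k$,
\begin{equation}\label{scheme}
\norm{c_{b(k)}}\ge\tfrac1m,\qquad\norm{c_{b(k+1)}-c_{b(k)}}\le2^{1-k},\qquad(x_n)\in P(c_{b(k)},k).
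\end{equation}
By \eqref{notuo}, $(x_n)\notin\Uo_X$ means that for some $y>0$ we have $\bigwedge_{n\ge k}(y-\abs{x_n})^+=0$ for all $k$.

Given such a $y$, choose $m>1/\norm{y}$ and $b$ with $\norm{c_{b(k)}-y}\le2^{-k}$ and $\norm{c_{b(k)}}\ge1/m$. If $0\le z\le(c_{b(k)}-\abs{x_n})^+$ for $n\ge k$, then $z-\abs{c_{b(k)}-y}\le(y-\abs{x_n})^+$ for $n\ge k$. Hence $z\le\abs{c_{b(k)}-y}$, and \eqref{scheme} holds.

Conversely, if \eqref{scheme} holds, then $(c_{b(k)})$ converges to some $y>0$. Suppose that $0\le z\le(y-\abs{x_n})^+$ for all $n\ge k_0$. For $k\ge k_0$, the element $(z-\abs{y-c_{b(k)}})^+$ lies below $(c_{b(k)}-\abs{x_n})^+$ for all $n\ge k$, so its norm is at most $2^{-k}$. Letting $k\to\infty$ gives $z=0$. This proves the claim.

Thus the complement of $\Uo_X$ is a countable union of sets in $\boldsymbol\Gamma$, and so $\Uo_X\in\check{\boldsymbol\Gamma}$. Finally, $\Oo_X$ is the intersection of $\Uo_X$ with the analytic set of order bounded sequences.
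\end{proof}

To see that these bounds are attained, we code trees by increasing sequences.

\begin{lem}\label{tree}
Let $N_X\ne\{0\}$ and $i\in\N$. There is a continuous map $T\mapsto(a_n)_{n\ge0}$ from the space of trees to the increasing sequences in $X\cap[0,e]$, with $a_0=0$, such that:
\begin{enumerate}[(i)]
\item at every point of $K$ the sequence $(a_n)$ converges to $0$ or to $1$;
\item if $T$ is well-founded, then $a_n\uparrow e$;
\item if $T$ is not well-founded, then $(a_n)$ has an upper bound $u\in X$ with $\norm{u}\le4^{-i}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s\in S$ let $v_s:=e\wedge\bigwedge_{j\le\abs{s}}w_{i+j,s(j)}$. Let $S_T$ be the set of those $s$ for which no $t\in T$ of the same length satisfies $t\le s$ coordinatewise. With the empty supremum taken to be $0$, put
\[
v_n:=\bigvee\{v_{s_r}\mid r\le n,\ s_r\in S_T\},\qquad a_n:=e\wedge n(2v_n-e)^+.
\]
Each $a_n$ depends on finitely many coordinates of $T\in2^S$, so the map is continuous. At $p\in K$, the sequence $a_n(p)$ tends to $1$ if $v_n(p)>\frac12$ for some $n$, and is identically $0$ otherwise. This gives (i), and also $a_n\le2v_n$.

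Let $T$ be well-founded. For almost every $p$ there is $f\in\N^\N$ with $w_{i+j,f(j)}(p)>\frac12$ for all $j$. By K\"onig's lemma, only finitely many $t\in T$ lie coordinatewise below $f$. So $f|k\in S_T$ for some $k$, while $v_{f|k}(p)>\frac12$. Hence $a_n(p)\to1$, which proves (ii).

Let $b$ be an infinite branch of $T$. Every $s\in S_T$ has a coordinate $j$ with $s(j)<b(j)$, and then $v_s\le w_{i+j,b(j)}$. So (iii) holds with $u:=2\sum_jw_{i+j,b(j)}$.
\end{proof}

\begin{prop}\label{hard}
If $N_X\ne\{0\}$, then $\Do_X$ is complete coanalytic, and $\Oo_X$ and $\Uo_X$ are $\check{\boldsymbol\Gamma}$-complete.
\end{prop}

\begin{proof}
Apply Lemma \ref{tree} with $i=1$. Since $\norm{e}=1$, we have $e-a_n\downarrow0$ exactly when $T$ is well-founded. This proves the first claim.

Let $Z$ be a zero-dimensional Polish space, and let $A=\bigcup_b\bigcap_kP_{b|k}$ with $P_s\subseteq Z$ coanalytic. Taking finite intersections, we may assume that $P_t\subseteq P_s$ whenever $t$ extends $s$. Then $R(\xi):=\{s\mid\xi\in P_s\}$ is a tree, and $\xi\in A$ if and only if $R(\xi)$ has an infinite branch. Choose continuous maps $\xi\mapsto T_s(\xi)$ such that $T_s(\xi)$ is well-founded exactly when $\xi\in P_s$. For $s=s_r$, let $(a_{s,n})_{n\ge0}$ be the sequence assigned to $T_s(\xi)$ by Lemma \ref{tree} with $i=r$. Put
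\[
g_s:=e\wedge\bigwedge_{j\le\abs{s}}(e-w_{j,s(j)}),\qquad x_{s,n}:=g_s\wedge a_{s,n}\wedge(e-a_{s,n-1})\qquad(s\in S,\ n\in\N).
\]
After enumerating $S\times\N$, this is a sequence in $X\cap[0,e]$ which depends continuously on $\xi$. In view of Proposition \ref{upper}, it remains to show that it tends to $0$ almost everywhere if and only if $\xi\notin A$.

Suppose that $R(\xi)$ has an infinite branch $b$. Then $y:=\bigl(e-\sum_jw_{j,b(j)}\bigr)^+$ is nonzero by \eqref{w}, and $g_{b|k}\ge y$ for all $k$. For almost every $p$ and all $k$ we have $a_{b|k,n}(p)\uparrow_n1$. For the first $n$ with $a_{b|k,n}(p)\ge\frac12$ we get $x_{b|k,n}(p)\ge\min\{y(p),\frac12\}$. So the sequence fails to tend to $0$ at almost every point of the nonempty open set $\{y>0\}$.

Suppose that $R(\xi)$ is well-founded. For $s\notin R(\xi)$ let $u_s$ be the bound from Lemma \ref{tree}(iii), and let $u_s:=0$ for $s\in R(\xi)$. Since $u_{s_r}\le2^{-r}\sum_i2^iu_{s_i}$, the sequence $(e\wedge u_{s_r})_r$ is order null. Hence for almost every $p$ we have $(e\wedge u_{s_r})(p)\to0$, and $w_{j,n}(p)\uparrow_n1$ for all $j$. Fix such a $p$ and $\eta>0$. The tree $\{s\in R(\xi)\mid g_s(p)>\eta\}$ is finitely branching and well-founded, hence finite. As $x_{s,n}\le g_s$ for all $s$, and $x_{s,n}\le e\wedge u_s$ for $s\notin R(\xi)$, only finitely many $s$ satisfy $\sup_nx_{s,n}(p)>\eta$. For each fixed $s$ we have $x_{s,n}(p)\to0$ by Lemma \ref{tree}(i). So $x_{s,n}(p)>\eta$ for only finitely many pairs $(s,n)$.
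\end{proof}

\subsection{The Boolean algebra of bands}

Assume that $N_X\ne\{0\}$. Let $\mathbb B$ be the algebra of clopen subsets of $K$, which we identify with the algebra of bands contained in $N_X$. For $y\in X\cap[0,e]$ and $b\in\mathbb B$ define
\[
\nu_y(b):=\inf\{\norm{u}\mid u\in X,\ u\ge y\1_b\},\qquad\nu:=\nu_e.
\]
This is increasing in both $y$ and $b$, and $\nu_y(1)=\norm{y}$. Order density of $X$ in $X^\delta$ shows that $\nu(b)>0$ for $b\ne0$. We also have
\begin{equation}\label{nu}
\abs{\nu_y(b)-\nu_{y'}(b)}\le\norm{y-y'},\qquad\nu_y\Bigl(\bigvee_nb_n\Bigr)\le\sum_n\nu_y(b_n).
\end{equation}
For the second inequality, note that if $u_n\ge y\1_{b_n}$ and $\sum\norm{u_n}<\infty$, then $\sum u_n$ belongs to $X$ and dominates $y\1_{\bigvee b_n}$.

The next lemma is where separability is used. It splits an element of $\mathbb B$ so that finite unions of the pieces are small, while every $y$ which is large on the element stays uniformly large on almost all pieces.

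\begin{lem}\label{split}
Let $h\in\mathbb B$ and $0<\varepsilon<\nu(h)$. There is a partition of $h$ into nonzero elements $h_1,h_2,\dots$ such that:
\begin{enumerate}[(i)]
\item $\nu(h_1\vee\dots\vee h_n)\le\varepsilon$ for every $n$;
\item if $y\in X\cap[0,e]$ and $\nu_y(h)>\varepsilon$, then $\liminf_n\nu_y(h_n)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $j$ with $2\cdot4^{-j}\le\varepsilon$. Let $q_0:=0$, and let $q_n$ be the intersection of $h$ with the closure of $\{w_{j,n}>\frac12\}$. Then $q_n\uparrow h$. Since $\1_{q_n}\le2w_{j,n}$, we have $\nu(q_n)\le\varepsilon$. Put
\[
\delta(y):=\inf_n\sup_m\nu_y(q_m-q_n).
\]
By \eqref{nu}, $\delta$ is $1$-Lipschitz. Suppose that $\delta(y)=0$. Given $\eta>0$, choose $m_1<m_2<\cdots$ with $\nu_y(q_{m_{i+1}}-q_{m_i})\le2^{-i}\eta$. Then \eqref{nu} gives $\nu_y(h)\le\nu_y(q_{m_1})+\eta\le\varepsilon+\eta$. Therefore $\nu_y(h)>\varepsilon$ implies $\delta(y)>0$.

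Let $(y_r)$ be dense in $X\cap[0,e]$. The sequence $(q_n)$ is not eventually constant, because $\nu(h)>\varepsilon$. So we can choose $0=n_0<n_1<\cdots$ such that $h_i:=q_{n_i}-q_{n_{i-1}}$ is nonzero and $\nu_{y_r}(h_i)\ge\delta(y_r)-\frac1i$ for $r\le i$. Then (i) holds. The inequality $\liminf_i\nu_y(h_i)\ge\delta(y)$ holds for every $y_r$, and by the Lipschitz estimates for every $y\in X\cap[0,e]$. This gives (ii).
\end{proof}

\begin{thm}\label{hechler}
If $N_X\ne\{0\}$, then $\Hb$ is isomorphic to a complete subalgebra of $\mathbb B$.
\end{thm}

\begin{proof}
We define nonzero elements $h_t\in\mathbb B$ and numbers $\varepsilon_t>0$ for $t\in S$, starting with $h_\varnothing:=1$. At step $r$ the elements $h_{s_1},\dots,h_{s_r}$ are known. Put $\varepsilon_{s_r}:=2^{-r-1}\min_{i\le r}\nu(h_{s_i})$, and let $(h_{s_r\cat n})_n$ be the partition given by Lemma \ref{split} for $h_{s_r}$ and $\varepsilon_{s_r}$. For each $k$, the elements $h_t$ with $\abs{t}=k$ form a partition of $1$. Moreover,
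\begin{equation}\label{eps}
\sum_{t'\supseteq t}\varepsilon_{t'}\le\tfrac12\nu(h_t)\qquad(t\in S).
\end{equation}
In particular, $(\varepsilon_t)$ is summable.

\textbf{Claim.} For $0<y\in X\cap[0,e]$, the set $O_y:=\{t\in S\mid\nu_y(h_t)>\varepsilon_t\}$ is open and nonempty.

If $t\in O_y$, then $\liminf_n\nu_y(h_{t\cat n})>0$ by Lemma \ref{split}(ii), while $\varepsilon_{t\cat n}\to0$. So $O_y$ is open. If it were empty, then \eqref{nu} would give $\norm{y}\le\sum_{\abs{t}=k}\varepsilon_t$ for every $k$, and so $y=0$. This proves the claim.\medskip

For an open set $U\subseteq S$ define
\[
U_k:=\bigvee\{h_t\mid t\in U,\ \abs{t}=k\},\qquad\varphi(U):=\bigvee_m\bigwedge_{k\ge m}U_k.
\]
Then $\varphi(\varnothing)=0$, $\varphi(S)=1$ and $\varphi(U\cap V)=\varphi(U)\wedge\varphi(V)$.

Say that $g\colon S\to\N$ is \emph{adapted} to $U$ if $t\cat n\in U$ whenever $t\in U$ and $n>g(t)$. Given such a $g$, put $E_t:=\bigvee_{n\le g(t)}h_{t\cat n}$, so that $\nu(E_t)\le\varepsilon_t$ by Lemma \ref{split}(i). For $t'\in U$, the element $h_{t'}-E_{t'}$ is the supremum of elements $h_{t'\cat n}$ with $t'\cat n\in U$. By induction on $k\ge\abs{t}$, it follows that $h_t-\bigvee_{t'\supseteq t}E_{t'}\le U_k$ for $t\in U$. Hence
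\begin{equation}\label{stay}
h_t\le\varphi(U)\vee\bigvee_{t'\supseteq t}E_{t'}\qquad(t\in U).
\end{equation}
Together with \eqref{nu} and \eqref{eps}, this yields $\nu(\varphi(U))\ge\frac12\nu(h_t)$. So $\varphi(U)\ne0$ whenever $U\ne\varnothing$.

Now let $(U^i)$ be a disjoint family of open sets with dense union. We show that $\bigvee_i\varphi(U^i)=1$. By disjointness, one function $g$ is adapted to all $U^i$. Put $R_m:=\bigvee_{\abs{t}\ge m}E_t$. Then $\nu(R_m)\le\sum_{\abs{t}\ge m}\varepsilon_t\to0$, so $R_m\downarrow0$. Suppose that $b:=1-\bigvee_i\varphi(U^i)$ is nonzero. Choose $m$ with $b-R_m\ne0$, and $y\in X$ with $0<y\le\1_{b-R_m}$. By the claim, $O_y$ meets some $U^i$ in a nonempty open set, which contains some $t$ with $\abs{t}\ge m$. By \eqref{stay}, $h_t\le\varphi(U^i)\vee R_m$, and so $y\1_{h_t}=0$. This contradicts $t\in O_y$.

Applying this to a regular open set and its exterior shows that the restriction of $\varphi$ to $\Hb$ preserves complements. It is therefore a Boolean homomorphism, and its kernel is trivial. It maps maximal antichains to maximal antichains, so it preserves all suprema.
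\end{proof}

\subsection{The dichotomy}

We can now assemble the main result.

\begin{thm}\label{main}
For a separable Banach lattice $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item The Lorentz seminorm of $X$ is a norm.
\item $X$ has countable pseudocharacter.
\item $X$ is Menger.
\item Every sequentially continuous map from a first countable convergence space into $(X,\mathrm{uo})$ is continuous.
\item Every sequentially continuous linear operator from $\ell_1$ into $(X,\mathrm{uo})$ is continuous.
\item There is no nonzero band whose algebra of bands has a complete subalgebra isomorphic to $\Hb$.
\item $\Do_X$ is $G_\delta$.
\item $\Do_X$ is Borel.
\item $\Oo_X$ is analytic.
\item $\Uo_X$ is Borel.
\end{enumerate}
If these conditions fail, then $\Do_X$ is complete coanalytic, and $\Oo_X$ and $\Uo_X$ are $\check{\boldsymbol\Gamma}$-complete. They fail for some closed sublattice of $C[0,\omega^2]$.
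\end{thm}

\begin{proof}
By Proposition \ref{tame}, (i) implies (ii) and (vii)--(x). Next, (ii)$\Rightarrow$(iii) is Proposition \ref{pseudo}, and (iii)$\Rightarrow$(iv) follows from Theorem \ref{general} and Lemma \ref{csd}. The implication (iv)$\Rightarrow$(v) is trivial, and (iii)$\Rightarrow$(vi) is Proposition \ref{notMenger}.

If (i) fails, then (v) fails by Proposition \ref{operator} and (vi) fails by Theorem \ref{hechler}. Proposition \ref{hard} gives the completeness statements, and these rule out (vii)--(x). The last claim is Example \ref{wild}.
\end{proof}

Combining Theorem \ref{main} with the result of \cite{ARTT2} quoted in the introduction, we can replace a transfinite condition with a single one.

\begin{cor}
A separable Banach lattice is $\alpha$-Fatou for some countable ordinal $\alpha$ if and only if its Lorentz seminorm is a norm. Some separable AM-space is not $\alpha$-Fatou for any countable $\alpha$.
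\end{cor}

In particular, however large the least such $\alpha$ may be, the set $\Do_X$ remains $G_\delta$. For order convergence on the whole space, the boundedness condition $(\star)$ turns out to be decisive.

\begin{cor}
Order convergence on a separable Banach lattice is countably sequentially determined if and only if every norm bounded increasing sequence is order bounded.
\end{cor}

\begin{proof}
Let $0\le x_k\uparrow$ be norm bounded but not order bounded, and put $A_n:=\{2^{-m}x_k\mid m\ge n,\ k\in\N\}$. For any finite sets $G_n\subseteq A_n$, the series $\sum_n\bigvee G_n$ converges and bounds $\bigcup_nG_n$. So $(\star)$ fails, and Theorem \ref{general} applies.

Conversely, assume that norm bounded increasing sequences are order bounded. If a set is not order bounded, then neither is a countable dense subset of it, and so it has finite subsets $G$ with $\norm{\bigvee\abs{G}}$ arbitrarily large. This gives $(\star)$. If $N_X\ne\{0\}$, then by \eqref{w} the sequence $\sum_{j\le n}2^jw_{j,n}$ is increasing and norm bounded. An upper bound for it would dominate $2^je$ for every $j$, which is impossible. So $X$ is Menger by Theorem \ref{main}, and Theorem \ref{general} applies again.
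\end{proof}

\begin{rem}
Separability cannot be omitted from Theorem \ref{main}. The space $C(K)$ of Example \ref{stone} has the CSP, and its Lorentz seminorm is the supremum norm, but it is not Menger. On the other hand, $L_p[0,1]$ with $1\le p<\infty$ satisfies all the conditions of the theorem without having a countable $\pi$-base. The conditions do not pass to closed sublattices, since $C[0,\omega^2]$ satisfies them.\qed
\end{rem}

\section{Order bases}\label{sec:bases}

Let $X$ be a Banach lattice, not necessarily separable, and let $\eta$ be one of $\mathrm{ru}$, $\sigma\mathrm{o}$ and $\mathrm{o}$. A sequence $(e_n)$ is an \term{$\eta$-basis} if for every $x\in X$ there is a unique scalar sequence $a$ such that the sums $S_ma:=\sum_{n\le m}a_ne_n$ $\eta$-converge to $x$. The problem whether the coordinate functionals $x\mapsto a_n$ are continuous comes from \cite{GKP,TT}. For bases with dense span it was solved affirmatively in \cite{ARTT1}; in the case of $\sigma$-order bases the proof assumes analytic determinacy. That assumption would be unnecessary if $\sigma$-order convergence were always analytic, but Theorem \ref{main} shows that it is not. Nevertheless, the result holds in ZFC, by Banach's argument for Schauder bases applied to a suitable norm.

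\begin{thm}
Let $(e_n)$ be an $\eta$-basis of a Banach lattice $X$. There is a constant $C$ such that the partial sums of the expansion of any $x\in X$ lie in an interval $[-u,u]$ with $\norm{u}\le C\norm{x}$. In particular, the coordinate functionals are continuous. If the span of $(e_n)$ is norm dense, then all expansions converge relatively uniformly, and $(e_n)$ is a Schauder basis.
\end{thm}

\begin{proof}
Let $E$ be the space of scalar sequences $a$ for which $(S_ma)$ is $\eta$-convergent. Convergent sequences are order bounded, so
\[
\norm{a}_E:=\inf\{\norm{u}\mid u\in X,\ \abs{S_ma}\le u\text{ for all }m\}
\]
is finite. By uniqueness $e_n\ne0$, and $\abs{a_n}\norm{e_n}\le2\norm{a}_E$, so this is a norm. Taking limits defines a contractive linear bijection from $E$ onto $X$. By the open mapping theorem, the first two claims follow once we show that $E$ is complete.

Let $a^k\in E$ with $\norm{a^k}_E<4^{-k}$. Choose $u_k$ with $\norm{u_k}<4^{-k}$ and $\abs{S_ma^k}\le u_k$ for all $m$. The limit $x_k$ of $(S_ma^k)_m$ satisfies $\abs{x_k}\le u_k$. Put $a:=\sum_ka^k$ coordinatewise, $x:=\sum_kx_k$ and $u:=\sum_k2^ku_k$. For all $m$ and $J$,
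\begin{equation}\label{basis}
\abs{S_ma-x}\le\sum_{k\le J}\abs{S_ma^k-x_k}+2^{1-J}u.
\end{equation}
If $\eta$ is $\mathrm{o}$ or $\sigma\mathrm{o}$, let $D_k$ witness the convergence of $(S_ma^k)_m$. The elements $d_1+\dots+d_J+2^{1-J}u$ with $J\in\N$ and $d_k\in D_k$ have infimum $0$, and each dominates a tail of $(\abs{S_ma-x})_m$. There are countably many of them if each $D_k$ is countable. If $\eta=\mathrm{ru}$, let $v_k$ be a regulator for $(S_ma^k)_m$ with $\norm{v_k}\le2^{-k}$. Then \eqref{basis} shows that $S_ma\to x$ with regulator $u+\sum_kv_k$. In each case $a\in E$, and $\norm{a-\sum_{k\le J}a^k}_E\le\sum_{k>J}\norm{u_k}\to0$. Thus $E$ is complete.

Finally, assume that the span is dense, and write $Q_mx$ for the $m$-th partial sum of the expansion of $x$. Choose $y_k$ in the span with $\norm{x-y_k}\le4^{-k}$, and $z_k\in X_+$ with $\norm{z_k}\le C4^{-k}$ and $\abs{Q_m(x-y_k)}\le z_k$ for all $m$. Put $v:=\sum_k2^k(z_k+\abs{x-y_k})$. For each $k$ and all large $m$ we have $Q_my_k=y_k$, and so $\abs{Q_mx-x}\le2^{-k}v$. Hence the expansion converges relatively uniformly, and therefore in norm. Norm convergent expansions are unique because the coordinate functionals are continuous.
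\end{proof}

\end{document}
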